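# Simultaneous stationary reflection at $\aleph_{\omega_1+1}$ with $2^{\aleph_{\omega_1}}$ arbitrarily large below $\aleph_{\omega_2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** From $\omega_1$ supercompact cardinals we obtain a model in which $\aleph_{\omega_1}$ is a strong limit, $2^{\aleph_{\omega_1}}$ is any prescribed successor cardinal between $\aleph_{\omega_1+2}$ and $\aleph_{\omega_2}$, and every countable family of stationary subsets of $\aleph_{\omega_1+1}$ reflects simultaneously. When the gap is finite, we get the failure of SCH and the optimal amount of reflection at all singular cardinals up to $\aleph_{\omega_1}$ at once. The construction works for every regular cofinality.

## 1. Introduction

Write $\mathrm{Refl}({<}\theta,\nu)$ for the following statement: for every family of fewer than $\theta$ stationary subsets of $\nu$, there is an $\varepsilon<\nu$ of uncountable cofinality in which all members of the family are stationary.

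The best previous results on reflection and the Singular Cardinal Hypothesis (SCH) are these.

* Benhamou and Sinapova [BS] used $\omega_1$ supercompact cardinals to get a model in which $\aleph_{\omega_1}$ is a strong limit, SCH fails there, and each single stationary subset of $\aleph_{\omega_1+1}$ reflects. Their construction gives $2^{\aleph_{\omega_1}}=\aleph_{\omega_1+2}$.
* Oren [Or] obtained $\mathrm{Refl}({<}\omega_1,\aleph_{\omega_1+1})$ from a $\kappa^+$-supercompact cardinal $\kappa$. That theorem does not include a failure of SCH.
* Ben-Neria, Hayut and Unger [BHU] obtained $\mathrm{Refl}({<}\mathrm{cf}(\kappa),\kappa^+)$ with $2^\kappa$ large, in any cofinality, for $\kappa$ a limit of inaccessible cardinals. See also Gitik [Gi2].
* Reflection at $\aleph_{\omega+1}$, with $\aleph_\omega$ a strong limit and $2^{\aleph_\omega}=\aleph_{\omega+2}$, is due to Poveda, Rinot and Sinapova [PRS3] and, for finite families, to [BHU].

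We prove the following.

**Theorem.** *Assume GCH. Let $\eta$ be an infinite regular cardinal, and suppose there is an increasing $\eta$-sequence of supercompact cardinals above $\eta$. Let $\gamma$ be a successor ordinal with $2\le\gamma<\eta^+$. Then some forcing extension has an inner model of ZFC, with the same subsets of $\eta$ as $V$, in which the following hold for $\mu=\eta^{+\eta}$.*

1. *$\mu$ is a strong limit cardinal and $2^\mu=\mu^{+\gamma}$.*
2. *$\mathrm{Refl}({<}\eta,\mu^+)$.*
3. *If $\eta>\omega$, there is a club of singular strong limit cardinals $\vartheta<\mu$ such that $2^\vartheta>\vartheta^+$ and $\mathrm{Refl}({<}\mathrm{cf}(\vartheta),\vartheta^+)$. If $\gamma$ is finite, this club contains every singular cardinal between $\eta$ and $\mu$.*

For $\eta=\omega_1$ the hypothesis is that of [BS], and the conclusion is stronger in three ways.

* **Infinite gaps.** The value $2^{\aleph_{\omega_1}}$ can be any cardinal in $[\aleph_{\omega_1+2},\aleph_{\omega_2})$ allowed by König's theorem. Shelah [Sh2] obtained this range without reflection. To my knowledge, no larger value is known to be consistent with $\aleph_{\omega_1}$ being a strong limit.
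* **Simultaneous reflection.** Countable families reflect. This is optimal: if $\vartheta$ is a singular strong limit with $2^\vartheta>\vartheta^+$, then some family of $\mathrm{cf}(\vartheta)$ stationary subsets of $\vartheta^+$ does not reflect simultaneously [PRS1].
* **All singular cardinals up to $\aleph_{\omega_1}$.** For finite $\gamma$ and every limit $\delta\le\omega_1$, the cardinal $\aleph_\delta$ is a strong limit, $2^{\aleph_\delta}>\aleph_{\delta+1}$, and $\mathrm{Refl}({<}\mathrm{cf}(\delta),\aleph_{\delta+1})$ holds.

For $\eta=\omega$ we get finite simultaneous reflection at $\aleph_{\omega+1}$ with $2^{\aleph_\omega}$ arbitrarily large below $\aleph_{\omega_1}$.

**Method and credits.** We use no Prikry-type forcing. We force with a poset that has a dense closed subset, and inside the extension we build generic extensions $W_F$ of finite iterated ultrapowers of $V$. Our model $N$ is constructed from a set that lies in every $W_F$. We prove its properties by pulling sets back to the $W_F$.

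Several ideas come from earlier work.

* Overlapping extenders were used by Gitik [Gi1], and with collapses by Jirattikansakul [Ji].
* Finite subiterates, the use of Woodin's surgery on them, and the pulling back of stationary sets come from [HU] and [BHU].
* Preserving an increasing sequence of small sets of cardinals is the device of Magidor and Shelah for infinite gaps; see [Sh2].
* The club shooting in Section 3 is modelled on [CFM] and on the killing of non-reflecting and fragile sets in [Sha], [PRS3] and [BS]. Our schedules are a version of the delays in [BS].

## 2. Preliminaries

A forcing is $\tau$-closed, or $\tau$-directed closed, if decreasing sequences, or directed sets, of size ${<}\tau$ have lower bounds. $\mathrm{Fn}(X,Y,\tau)$ is the poset of partial functions from $X$ to $Y$ of size ${<}\tau$. Products have full support.

Inner models satisfy ZFC and are definable from parameters. By the Laver–Woodin theorem, a ground model is an inner model of its set-generic extensions. Embeddings are applied to definable classes in the usual way. An embedding $e:M\to M'$ has *width* ${\le}\chi$ if every element of $M'$ has the form $e(f)(a)$ with $|\mathrm{dom} f|^M\le\chi$.

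We use four standard facts; see [Cu] for F1, F2 and F4.

**F1** (Easton). Let $\tau$ be regular and uncountable, $\mathbb P$ be $\tau$-c.c., and $\mathbb H$ be $\tau$-closed. Every ${<}\tau$-sequence of ordinals added by $\mathbb P\times\mathbb H$ lies in the extension by $\mathbb P$.

**F2.** Let $\mathrm{cf}(\theta)=\tau>\omega$. A $\tau$-c.c. forcing preserves $\mathrm{cf}(\theta)$, and every new club in $\theta$ contains an old one. If the forcing has size ${<}\tau$, every new stationary subset of $\theta$ contains an old stationary set.

**F3** (Shelah [Sh1, Sh3]). Let $\omega<\rho\le\chi$ be regular. Then $\rho$-closed forcing preserves stationary subsets of $\chi^+\cap\mathrm{cof}({<}\rho)$.

**F4.** Let $e:M\to M'$ have width ${\le}\chi$. Let $G$ be $M$-generic for a forcing in which intersections of $\chi$ dense open sets are dense. Then $e''G$ generates an $M'$-generic filter, and $e$ lifts to an embedding of $M[G]$ of width ${\le}\chi$.

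Let $\langle\kappa_i:i<\eta\rangle$ be the given supercompact cardinals. **The letter $\delta$ always denotes a nonzero limit ordinal ${\le}\eta$.** Put
$$\bar\kappa_i=\sup(\{\eta\}\cup\{\kappa_l:l<i\}),\quad \kappa=\bar\kappa_\eta,\quad \tau_i=\bar\kappa_i^{++},\quad \nu_\delta=\bar\kappa_\delta^+,\quad \nu=\kappa^+ .$$

First force with the usual full-support iteration of Laver preparations [La], the $i$th being $\bar\kappa_i^+$-directed closed and of size $\kappa_i$. This adds no subset of $\eta$. From now on $V$ denotes the resulting model, and successors are computed there. In $V$:

* each $\kappa_i$ is supercompact, and remains so after $\kappa_i$-directed closed forcing;
* $2^{\kappa_i}=\kappa_i^+$, and GCH holds at and above $\kappa$.

Let $\alpha=\gamma+1$, let $\chi_\xi=\nu^{+(2\cdot\xi+1)}$ for $\xi\le\alpha$, and let $\lambda=\chi_\alpha$. These are successor cardinals, and $|H(\lambda)|=\lambda$.

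Fix a $\subseteq$-increasing sequence $\langle I_i:i<\eta\rangle$ with union $\alpha$, such that $0\in I_0$ and $|I_i|<\eta$. If $\alpha$ is finite, take $I_i=\alpha$ for all $i$.

## 3. The forcing

We build a decreasing chain of generic extensions $V[G_i]$. Its main property is Proposition 3.3(d), which lets a single club, common to all the models, handle a sequence of clubs taken from different models.

### Shooting clubs

Let $\mathbb A_i=\mathrm{Fn}(\lambda,\kappa_i,\kappa_i^+)$ and $\mathbb C_i=\mathrm{Fn}(\lambda,\nu,\tau_i)$. Enumerate $H(\lambda)$ as $\langle x_\beta:\beta<\lambda\rangle$, listing each element unboundedly often.

We define posets $\mathbb P_i^\zeta$, for all $i<\eta$, by recursion on $\zeta\le\lambda$. Suppose the $\mathbb P^\beta_l$ are defined. If $x_\beta$ is a pair $(\delta,\langle\dot C_l:l<\delta\rangle)$ in which each $\dot C_l$ is a $\mathbb P_l^\beta$-name for a club in $\nu_\delta$, put $\delta_\beta=\delta$ and $\dot C^\beta_l=\dot C_l$. Otherwise put $\delta_\beta=\eta$ and $\dot C_l^\beta=\check\nu$.

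For a pair $u=(p,s)$ write
$$u|(l,\beta)=\big(p\restriction[l,\eta),\ s\restriction\{\beta'<\beta:\delta_{\beta'}>l\}\big).$$
A condition in $\mathbb P_i^\zeta$ is a pair $u=(p,s)$ satisfying the following.

* **(P1)** $p\in\prod_{i\le l<\eta}(\mathbb A_l\times\mathbb C_l)$, and $s$ is a function on a subset of $\{\beta<\zeta:\delta_\beta>i\}$. For each $\delta$, at most $\bar\kappa_\delta$ many $\beta\in\mathrm{dom}\,s$ have $\delta_\beta=\delta$.
* **(P2)** Each $s(\beta)$ is a nonempty closed bounded subset of $\nu_{\delta_\beta}$.
* **(P3)** If $\xi\in s(\beta)$, then $u|(l,\beta)\Vdash_{\mathbb P_l^\beta}\xi\in\dot C_l^\beta$ for all sufficiently large $l<\delta_\beta$.

By induction on $\beta$, the restrictions in (P3) are conditions. We extend a condition by extending $p$, enlarging $\mathrm{dom}\,s$, and end-extending the sets $s(\beta)$.

Suppose $u\in\mathbb P_i^\zeta$, $l\ge i$, $\beta\le\zeta$, and $v\le u|(l,\beta)$ in $\mathbb P_l^\beta$. Let $u\wedge v$ be $u$ with the part $u|(l,\beta)$ replaced by $v$. This is a condition, as one checks (P3) by induction on coordinates. At a coordinate of $v$ it is inherited from $v$. At any other coordinate the relevant restrictions of $u$ have only been strengthened.

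Hence $u\mapsto u|(l,\beta)$ is a projection, and $\mathbb P_i^\beta$ is a complete subforcing of $\mathbb P_i^\zeta$. Also, $u$ forces a statement about the $\mathbb P_l^\beta$-extension exactly when $u|(l,\beta)$ does.

Each $\mathbb P_i^\zeta$ is $\nu^+$-c.c. Indeed, $\nu^\kappa=\nu$, so the $\Delta$-system lemma gives, among any $\nu^+$ conditions, two whose component functions agree on their common domains. Their union is a condition, by the same induction.

An *$i$-schedule* is a partial function $d:\lambda\to[i,\eta)$ such that $d(\beta)<\delta_\beta$ for all $\beta\in\mathrm{dom}\,d$, and $|d^{-1}\{l\}|<\tau_l$ for all $l$. A condition $u=(p,s)\in\mathbb P_i^\zeta$ *obeys* $d$ if $\mathrm{dom}\,d\subseteq\mathrm{dom}\,s$ and
$$u|(l,\beta)\Vdash\max s(\beta)\in\dot C_l^\beta\qquad\text{whenever }\beta\in\mathrm{dom}\,d\text{ and }d(\beta)\le l<\delta_\beta .$$
Obedience at $\beta$ survives any extension that leaves $s(\beta)$ unchanged.

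Call $(u,d)$ a *full pair* if $u$ obeys $d$ and $\mathrm{dom}\,d=\mathrm{dom}\,s$. Put $(u',d')\le(u,d)$ if $u'\le u$ and $d'(\beta)\le d(\beta)$ for all $\beta\in\mathrm{dom}\,d$.

**Lemma 3.1.** *In $\mathbb P_i^\zeta$ the following hold.*

*(a) If $u$ obeys $d$, there is $d'\supseteq d$ such that $(u,d')$ is a full pair.*

*(b) A directed family of fewer than $\tau_i$ full pairs $((p_t,s_t),d_t)$ has a full pair $((p,s),d)$ as a lower bound. Here $p$ is the coordinatewise union of the $p_t$, the set $s(\beta)$ is the closure of $\bigcup_ts_t(\beta)$, and $d(\beta)=\min_td_t(\beta)$.*

*Proof.* (a) For each $\delta>i$, partition $\{\beta\in\mathrm{dom}\,s\setminus\mathrm{dom}\,d:\delta_\beta=\delta\}$ into sets $X_{\delta,l}$ of size ${\le}\bar\kappa_l$, for $i\le l<\delta$. For $\beta\in X_{\delta,l}$, use (P3) to choose $d'(\beta)\in[l,\delta)$ large enough for obedience. At most $\bar\kappa_m$ new coordinates receive the value $m$, so $d'$ is a schedule.

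(b) The size requirements on $p$, $s$ and $d$ are clear, and $s(\beta)$ is bounded because $\tau_i<\nu_{\delta_\beta}$. We check (P3) and obedience for $u=(p,s)$ by induction on $\beta$. The only possible new point of $s(\beta)$ is its maximum.

Let $d(\beta)\le l<\delta_\beta$. For all sufficiently strong members of the family we have $d_t(\beta)=d(\beta)$, so the condition $u|(l,\beta)$ forces $\max s_t(\beta)\in\dot C_l^\beta$. Since $\dot C_l^\beta$ is forced to be closed, it also forces $\max s(\beta)\in\dot C_l^\beta$. ∎

For $u=(p,s)\in\mathbb P_i^\zeta$ and $\beta\in\mathrm{dom}\,s$, let $d_u(\beta)$ be the least $l\in[i,\delta_\beta)$, if there is one, such that $\beta$ is in the domain of the $\mathbb C_l$-component of $p$. Then $d_u$ is an $i$-schedule. Call $u$ *tight* if $(u,d_u)$ is a full pair.

**Lemma 3.2.** *Let $\zeta\le\lambda$ and $i<\eta$.*

*(a) If $u=(p,s)\in\mathbb P_i^\zeta$ and $d$ is an $i$-schedule with $\mathrm{dom}\,d\subseteq\mathrm{dom}\,s$, then some extension of $u$ obeys $d$.*

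*(b) The tight conditions form a dense $\tau_i$-directed closed subset of $\mathbb P_i^\zeta$.*

*Proof.* We first show that (a) implies (b), for fixed $\zeta$ and $i$. Directed closure follows from Lemma 3.1(b).

For density, take any $u_0$ and a full pair $(u_0,d_0)$. Given a full pair $(u_n,d_n)$, extend the $\mathbb C_l$-component of $u_n$, for each $l$, so that its domain includes $d_n^{-1}\{l\}$. Call the result $v_n$. Then $d_{v_n}$ has the same domain as $d_n$, and $d_{v_n}\le d_n$. By (a) and Lemma 3.1(a), there is a full pair $(u_{n+1},d_{n+1})$ with $u_{n+1}\le v_n$ and $d_{n+1}\supseteq d_{v_n}$. The lower bound $(u,d)$ given by Lemma 3.1(b) satisfies $d=\min_nd_n=\min_nd_{v_n}=d_u$. So $u$ is tight.

We prove (a) by induction on $\zeta$, for all $i$ at once. The case $\zeta=0$ is trivial. If $\mathrm{dom}\,d\subseteq\beta$ for some $\beta<\zeta$, apply the induction hypothesis to $u|(i,\beta)$ and amalgamate the result with $u$. Three cases remain.

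*Case 1: $\zeta=\beta+1$ and $\beta\in\mathrm{dom}\,d$.* By (b) for $\beta$, the forcing $\mathbb P_i^\beta$ adds no $\eta$-sequences. So it forces that $\bigcap_{i\le l<\delta_\beta}\dot C_l^\beta$ is a club. Choose $v\le u|(i,\beta)$ and $\xi>\max s(\beta)$ such that $v$ forces $\xi$ into this intersection. Extend $v$ to obey $d\restriction\beta$, and put $s(\beta)\cup\{\xi\}$ at coordinate $\beta$.

*Case 2: $\zeta$ is a limit and $\mathrm{cf}(\zeta)<\tau_i$.* Let $\langle\zeta_t:t\le\mathrm{cf}(\zeta)\rangle$ be increasing and continuous, from $0$ to $\zeta$. We build decreasing full pairs $(v_t,d_t)$ such that $v_t\le u|(i,\zeta_t)$ in $\mathbb P_i^{\zeta_t}$, the $d_t$ increase under inclusion, and $d_t\supseteq d\restriction\zeta_t$.

At a successor step, apply the induction hypothesis to $(u|(i,\zeta_{t+1}))\wedge v_t$ and the schedule $d_t\cup(d\restriction\zeta_{t+1})$, and then apply Lemma 3.1(a). At limit steps use Lemma 3.1(b). The last $v_t$ is as required.

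*Case 3: $\zeta$ is a limit, $\mathrm{cf}(\zeta)\ge\tau_i$, and $\mathrm{dom}\,d$ is unbounded in $\zeta$.* Since $|\mathrm{dom}\,d|\le\kappa$ and $\kappa$ is singular, there is a least $l$ with $\mathrm{cf}(\zeta)<\tau_l$. The set $\{\beta:d(\beta)<l\}$ is a union of at most $\eta$ sets of size ${<}\mathrm{cf}(\zeta)$. So it is contained in some $\zeta'<\zeta$.

Let $d'$ be the restriction of $d$ to $\{\beta:d(\beta)\ge l\}$. Case 2, applied in $\mathbb P_l^\zeta$, gives $v\le u|(l,\zeta)$ obeying $d'$. Then $u\wedge v$ obeys $d'$. By the induction hypothesis, extend $(u\wedge v)|(i,\zeta')$ to obey $d\restriction\zeta'$, and amalgamate with $u\wedge v$. This changes no closed set at a coordinate ${\ge}\zeta'$, so the result obeys $d$. ∎

### Collapses above $\nu$

For $\xi\in I_i\cup\{\alpha\}$ let $b_{i,\xi}=\sup(\{\nu\}\cup\{\chi_\zeta^+:\zeta\in I_i\cap\xi\})$, so that $b_{i,\xi}<\chi_\xi$. Put
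$$\mathbb H_i=\prod_{\xi\in I_i\cup\{\alpha\}}\mathrm{Col}(b_{i,\xi}^+,\chi_\xi),\qquad \mathbb Q_i=\mathbb P_i^\lambda\times\prod_{i\le l<\eta}\mathbb H_l .$$
Then $\mathbb Q_i\subseteq H(\lambda)$. Since each $\delta_\beta$ is a limit ordinal, $\mathbb Q_i\cong\mathbb A_i\times\mathbb C_i\times\mathbb H_i\times\mathbb Q_{i+1}$.

Let $G=G_0$ be $\mathbb Q_0$-generic, and let $G_i$ be its projection to $\mathbb Q_i$. Let $g_i$, $c_i$, $h_i$ be the generic objects added by $\mathbb A_i$, $\mathbb C_i$, $\mathbb H_i$. Let $D_\beta$ be the union of the sets $s(\beta)$ occurring in $G$, and put
$$Z_\delta=\{(\beta,\xi):\delta_\beta=\delta,\ \xi\in D_\beta\}.$$

**Proposition 3.3.**

*(a) $V[G_i]$ has no new ${<}\tau_i$-sequences of ordinals, and it contains $\langle G_l:i\le l<\eta\rangle$.*

*(b) In $V[G_i]$, $\mathrm{cf}(\nu_\delta)=\tau_i$ for $\delta>i$, and $\chi_\xi^+$ is regular for $\xi\in I_i$.*

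*(c) $D_\beta$ is a club in $\nu_{\delta_\beta}$ whose proper initial segments lie in $V$. Also $Z_\delta\in V[G_i]$ for all $i<\delta$.*

*(d) Suppose $\langle C_l:l<\delta\rangle\in V[G]$, where each $C_l\in V[G_l]$ is a club in $\nu_\delta$. Then $\langle C_l:k\le l<\delta\rangle\in V[G_k]$ for all $k<\delta$. Moreover, there is $\beta$ with $\delta_\beta=\delta$ such that each element of $D_\beta$ lies in $C_l$ for all sufficiently large $l<\delta$.*

*Proof.* Part (a) follows from Lemma 3.2(b) and the projections.

For (b), the first assertion follows from (a), because $c_i$ maps $\tau_i$ onto $\nu$. If $\xi\in I_i$, then $\prod_{l\ge i}\mathbb H_l$ is the product of a forcing of size $\chi_\xi$ (the factors with index ${\le}\xi$) and a $\chi_\xi^+$-closed forcing. The product of the first of these with $\mathbb P_i^\lambda$ is $\chi_\xi^+$-c.c., so F1 applies.

In (c), unboundedness follows by the argument of Case 1 above. The rest is immediate.

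For (d), F1 shows that $C_l$ has a $\mathbb P_l^\lambda$-name. Choose a nice name $\dot C_l$ that is forced to be a club. By (a), the sequence of these names lies in $V$, which gives the first assertion. By the chain condition, this sequence lies in $H(\lambda)$, and for all large $\beta<\lambda$ each $\dot C_l$ is a $\mathbb P_l^\beta$-name for a club. Choose such a $\beta$ with $x_\beta=(\delta,\langle\dot C_l:l<\delta\rangle)$, and apply (P3). ∎

## 4. Iterated ultrapowers

The following objects are chosen in $V$.

**Lemma 4.1.** *For $i<\eta$ there are $e_i:V\to M^i$, with critical point $\kappa_i$ and $e_i(\kappa_i)>\lambda$, and $r_i\in V$, with these properties.*

*(a) $M^i=\{e_i(f)(a):f:\kappa_i\to V,\ a<\lambda\}$, and $M^i$ is closed under $\kappa_i$-sequences. Thus $e_i$ is the ultrapower by the extender $E_i$ with measures $E_i(a)=\{B\subseteq\kappa_i:a\in e_i(B)\}$.*

*(b) The sets $H(\lambda)$, $\langle\mathbb Q_k:k<\eta\rangle$ and $\langle(E_l,r_l):l<i\rangle$ belong to $H(\lambda^+)^{M^i}$.*

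*(c) $r_i$ is an $M^i$-generic function for $\mathbb R_i=\mathrm{Col}(\rho_i,{<}e_i(\kappa_i))^{M^i}$, where $\rho_i=(\lambda^+)^{M^i}$.*

*Proof.* Proceed by recursion on $i$. Code the sets in (b) by a set $X\subseteq\lambda$. Using a Laver function $\ell$ [La], take a $\lambda^+$-supercompactness embedding $\pi$ with critical point $\kappa_i$ and $\pi(\ell)(\kappa_i)=(\lambda,X)$. Let $M^i$ be the transitive collapse of the elementary hull $\{\pi(f)(a):f:\kappa_i\to V,\ a<\lambda\}$, and let $e_i$ be the induced map.

The collapse fixes $\lambda$ and $X$, which gives (b). Closure holds because $M^i$ contains all $\kappa_i$-sequences from $\lambda$, and $\langle e_i(f_t):t<\kappa_i\rangle=e_i(\langle f_t:t<\kappa_i\rangle)\restriction\kappa_i$.

For (c) we use the usual guiding generic argument. Factor $e_i=k\circ\bar e$, where $\bar e:V\to\bar M$ is the ultrapower by the normal measure $E_i(\kappa_i)$. By the choice of $\pi$, we have $\lambda=k(\bar\lambda)$ for some $\bar\lambda>\kappa_i$. By (a), $k$ has width ${\le}\bar\lambda$. The forcing $\mathrm{Col}(\bar\lambda^+,{<}\bar e(\kappa_i))^{\bar M}$ is $\kappa_i^+$-closed in $V$. It has only $|\bar e(\kappa_i)|=\kappa_i^+$ maximal antichains in $\bar M$. So $V$ contains an $\bar M$-generic filter for it. Transfer this filter along $k$ by F4. ∎

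For $X\subseteq\eta$, let $J_X:V\to M_X$ be the linear iteration that applies the images of the $E_i$, $i\in X$, in increasing order, with direct limits at limit stages. Linear iterates by countably complete extenders are well-founded. If all elements of $X$ are below all elements of $Y$, then
$$J_{X\cup Y}=J_X(J_Y)\circ J_X=J_X\circ J_Y.\tag{1}$$
Write $J_{k,l}=J_{[k,l)}$. Thus $J_l=J_{0,l}$, $J_{i,i+1}=e_i$ and $M_{\{i\}}=M^i$. The maps of the iteration starting at $k$ are $J^k_{l,m}=J_{k,l}(J_{l,m}):M_{[k,l)}\to M_{[k,m)}$.

For a finite partial function $a:X\to\lambda$, define the *seed* $[a]_X=\langle J_{X\cap i}(a(i)):i\in\mathrm{dom}\,a\rangle$. The next lemma is essentially the analysis of finite subiterates in [BHU, §3]. **The letter $F$ always denotes a finite subset of $\eta$.**

**Lemma 4.2.**

*(a) Every element of $M_X$ has the form $J_X(f)([a]_X)$, where $f$ is defined on $\prod_{i\in\mathrm{dom}\,a}\kappa_i$. For $X\subseteq Y$, the rule*
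$$\sigma_{X,Y}\big(J_X(f)([a]_X)\big)=J_Y(f)([a]_Y)$$
*defines an elementary embedding $M_X\to M_Y$. These maps commute, and $M_Y$ is the direct limit of the $M_F$ for $F\subseteq Y$.*

*(b) If $i=\min F$, then $M_F$ is closed under $\kappa_i$-sequences and includes $e_i(H(\kappa_i^+))$. For $X\subseteq i$, the iteration by $\langle E_l:l\in X\rangle$ computed in $M_F$ is the restriction of the one computed in $V$.*

*(c) If $F\subseteq Y$, then $M_Y$ is an inner model of $M_F$, and $\sigma_{F,Y}$ is definable in $M_F$. This map is continuous at each limit ordinal $y$ with $\mathrm{cf}^{M_F}(y)\notin\{J_F(\kappa_m):m\in Y\setminus F\}$.*

*(d) If $F\subseteq j<\eta$, then $\sigma_{F,F\cup\{j\}}=J_F(e_j)$ and $\sigma_{\{j\},F\cup\{j\}}=J_F\restriction M^j$.*

*Proof.* (a) We prove the representation by induction on the order type of $X$. Since $a(i)<e_i(\kappa_i)$, seeds are not moved by later steps of the iteration. This handles the limit case.

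Suppose $i=\max X$ and $X'=X\cap i$. An element $x$ of $M_X=J_{X'}(M^i)$ has the form $J_{X'}(f)([a]_{X'})$, where $f$ takes values in $M^i$. By closure $f\in M^i$, say $f=e_i(f')(b)$. Then $x=J_X(f')(J_{X'}(b))([a]_X)$, which has the required form.

Next we show that the truth of $[a]_X\in J_X(B)$ does not depend on $X\supseteq\mathrm{dom}\,a$. Let $i=\min\mathrm{dom}\,a$, $X'=X\setminus(i+1)$ and $a'=a\restriction X'$. Let $B_t$ be the section of $B$ at first coordinate $t$. By (1),
$$[a]_X\in J_X(B)\iff\{t<\kappa_i:[a']_{X'}\in J_{X'}(B_t)\}\in E_i(a(i)).$$
Now use induction on $|a|$. Finitely many seeds can be merged into one by Gödel pairing, so the rest of (a) follows.

(b) Let $F'=F\setminus\{i\}$. By induction, $M_{F'}$ is closed under $\kappa_i$-sequences and includes $H(\kappa_i^+)$. Since $M_F=e_i(M_{F'})$ and $M^i$ is closed under $\kappa_i$-sequences, the first assertion follows. In particular, $M_F$ contains the sets in Lemma 4.1(b). By closure and elementarity, at each step the two iterations form ultrapowers using the same functions into the image of $M_F$.

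(c) Use induction on $|F|$. For $F=\emptyset$ the map is $J_Y$. Each ultrapower in this iteration is continuous at limit ordinals whose cofinality is not its critical point, and direct limits preserve continuity.

Otherwise let $i=\min F$, $F'=F\setminus\{i\}$ and $Y'=Y\setminus(i+1)$. Then
$$\sigma_{F,Y}=J_{Y\cap i}\circ e_i(\sigma_{F',Y'}),$$
because both sides send $J_F(f)$ to $J_Y(f)$ and $[a]_F$ to $[a]_Y$. For the entry at $i$, note that $e_i(\sigma_{F',Y'})$ is the identity on $e_i(\kappa_i)$. Definability follows from (b) and the induction hypothesis.

If $y$ is as stated, then $e_i(\sigma_{F',Y'})$ is continuous at $y$ by elementarity. So the image of $y$ has the same $M_F$-cofinality as $y$. This cofinality is not $\kappa_m=J_F(\kappa_m)$ for any $m\in Y\cap i$. By (b), $J_{Y\cap i}$ is continuous at that image.

(d) In each equation, the two maps agree on seeds and on images of sets from $V$. ∎

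If $X\subseteq l<\eta$, then $J_X$ has width ${\le}\bar\kappa_l$. By F4 it lifts to an embedding of $V[G_l]$ into an inner model $J_X(V[G_l])$ of $V[G_l]$. We keep the name $J_X$. The image filters are generated by pointwise images, so the lifts agree for different $l$ and satisfy (1).

By a *relation* we mean a set of finite tuples of ordinals. A sequence of relations of length ${<}\eta^+$ is identified with a single relation; our embeddings fix the indices. For a relation $R\in V[G]$ and $k\le l\le\eta$, put
$$J^*_{k,l}(R)=\bigcup\{J_{k,l}(z):z\subseteq R,\ z\in V,\ |z|^V\le\bar\kappa_l\}.$$
By the bound on the width and Proposition 3.3(a),
$$J^*_{k,l}(R)=J_{k,l}(R)\qquad\text{if }l<\eta\text{ and }R\in V[G_l].\tag{2}$$

## 5. The models

### The models $K_i$ and $W_{k,F}$

The relation $J^*_{i,i+1}(g_i)$ is a function from $e_i(\lambda)$ to $e_i(\kappa_i)$. Let $\hat g_i$ be the result of changing its value at $e_i(\xi)$ to $\xi$, for every $\xi<\lambda$.

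**Lemma 5.1.** *For $k\le i$, the triple $(\hat g_i,r_i,G_k)$ is generic over $e_i(V[G_{i+1}])$ for $e_i(\mathbb A_i)\times\mathbb R_i\times\mathbb Q_k$.*

*Proof.* Let $D\in e_i(V[G_{i+1}])$ be dense open in $e_i(\mathbb A_i)$. The embedding $e_i$ has width ${\le}\kappa_i$, and $\mathbb A_i$ is $\kappa_i^+$-closed in $V[G_{i+1}]$. So there is a dense open $D'\in V[G_{i+1}]$ with $e_i(D')\subseteq D$.

Let $D''$ be the set of $p\in\mathbb A_i$ such that every alteration of fewer than $\kappa_i$ values of $p$ lies in $D'$. This set is dense. To see this, build below any condition a continuous decreasing sequence $\langle p_t:t\le\kappa_i\rangle$. Arrange that overwriting $p_{t+1}$ by any member of $\mathrm{Fn}(\mathrm{dom}\,p_t,\kappa_i,\kappa_i)$ gives a member of $D'$. This is possible because each step has at most $\kappa_i$ requirements. Then $p_{\kappa_i}\in D''$.

Take $p\in D''$ with $p\subseteq g_i$. The function $\hat g_i\restriction\mathrm{dom}\,e_i(p)$ is $e_i(p)$ overwritten by $\{(e_i(\xi),\xi):\xi\in\mathrm{dom}\,p\}$. That set lies in $M^i$ and has size ${\le}\kappa_i$ there. So $\hat g_i\restriction\mathrm{dom}\,e_i(p)\in e_i(D')\subseteq D$. Thus $\hat g_i$ is generic.

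The model $e_i(V[G_{i+1}])[\hat g_i]$ has the same subsets of $e_i(\kappa_i)$ as $M^i$, so $r_i$ is generic over it. Adding $r_i$ adds no subset of $\lambda$. Finally, $\mathbb Q_k$ has size $\lambda$ in $M^i$ and $G_k$ is $M^i$-generic, so $G_k$ is generic over the resulting model. ∎

Put
$$K_i=e_i(V[G_{i+1}])[\hat g_i][r_i],$$
an inner model of $V[G_i]$. Since $2^{\kappa_i}=\kappa_i^+$ and $\tau_{i+1}=\kappa_i^{++}$, it is an $e_i(\tau_{i+1})$-c.c. extension of $e_i(V[G_{i+1}])$.

**Lemma 5.2.** *Let $j<\delta$. In $K_j$, every family of at most $\lambda$ stationary subsets of $e_j(\nu_\delta)\cap\mathrm{cof}({<}\rho_j)$ reflects at a common point of cofinality $\rho_j$.*

*Proof.* Let $V'$ be any extension of $V$ by $\mathbb Q_{j+1}\times\mathbb A_j$. Let $\rho<\kappa_j$ be regular and uncountable, and let $r$ be $\mathrm{Col}(\rho,{<}\kappa_j)$-generic over $V'$. By elementarity of $e_j$, it suffices to show that in $V'[r]$ any family $\mathcal S$ of fewer than $\kappa_j$ stationary subsets of $\nu_\delta\cap\mathrm{cof}({<}\rho)$ reflects at a common point of cofinality $\rho$.

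In $V'[r]$ the cofinality of $\nu_\delta$ is $\tau=\kappa_j^{++}$. Using a continuous cofinal map, we may replace $\nu_\delta$ by $\tau$.

By Lemma 3.2(b) and indestructibility, $V'$ has a $\tau$-supercompactness embedding $\pi:V'\to M$ with critical point $\kappa_j$. Lift it to $\pi:V'[r]\to M[r][r']$, where $r'$ is $V'[r]$-generic for the $\rho$-closed remainder of $\mathrm{Col}(\rho,{<}\pi(\kappa_j))$. The ordinal $\varepsilon=\sup\pi''\tau<\pi(\tau)$ has cofinality $\rho$ in $M[r][r']$.

By F3, each $S\in\mathcal S$ is still stationary in $V'[r][r']$. Since $\pi$ is continuous at the points of $S$, the set $\pi''S\subseteq\pi(S)$ is stationary in $\varepsilon$. As $\pi(\mathcal S)=\pi''\mathcal S$, elementarity finishes the proof. ∎

For $F\subseteq[k,\eta)$ we define an inner model $W_{k,F}$ of $V[G_k]$ that is a set-generic extension of $M_F$. Put $W_{k,\emptyset}=V[G_k]$. If $i=\min F$ and $F'=F\setminus\{i\}$, put
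$$W_{k,F}=e_i(W_{i+1,F'})[\hat g_i][r_i][G_k].$$

By Lemmas 4.1(b) and 4.2(b), the poset $e_i(\mathbb A_i)\times\mathbb R_i\times\mathbb Q_k$ belongs to $M_F$ and has size $e_i(\lambda)$ there. Also $M_F\subseteq e_i(W_{i+1,F'})\subseteq e_i(V[G_{i+1}])$. By Lemma 5.1, $W_{k,F}$ is therefore a generic extension of $e_i(W_{i+1,F'})$ by this poset.

**Lemma 5.3.** *Let $k\le j<\eta$, $F\subseteq[k,j)$ and $F^+=F\cup\{j\}$. Then $W_{k,F^+}$ is a generic extension of $J_F(K_j)$ by a forcing of size at most $J_F(\lambda)$. Consequently it is a $J_{F^+}(\tau_{j+1})$-c.c. extension of $J_{F^+}(V[G_{j+1}])$.*

*Proof.* For $F=\emptyset$ we have $W_{k,\{j\}}=K_j[G_k]$. Otherwise let $i=\min F$, and apply $e_i$ to the induction hypothesis for $W_{i+1,F^+\setminus\{i\}}$. The last step in the definition of $W_{k,F^+}$ is a forcing of size $e_i(\lambda)\le J_F(\lambda)$. The second assertion follows because $\lambda<e_j(\kappa_j)$. ∎

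### A set common to all these models

Define $q_i:e_i(\lambda)\to\lambda$ by $q_i(y)=\hat g_i(y)$ if this value is below $\lambda$, and $q_i(y)=0$ otherwise. Then $q_i(e_i(\xi))=\xi$ for all $\xi<\lambda$.

For $k<\eta$ and $k\le m\le\eta$, define $P_{k,m}:J_{k,m}(\lambda)\to\lambda$ in $V[G_k]$ by recursion on $m$, maintaining
$$P_{k,m}(J^k_{l,m}(y))=P_{k,l}(y)\qquad(k\le l\le m,\ y<J_{k,l}(\lambda)).\tag{3}$$
Let $P_{k,k}$ be the identity, and let $P_{k,m+1}=P_{k,m}\circ J_{k,m}(q_m)$. This preserves (3), since $J_{k,m}(q_m)$ is a left inverse of $J^k_{m,m+1}$ on $J_{k,m}(\lambda)$. At limit $m$, equation (3) is the definition. In particular, $P_{k,m}$ is a left inverse of $J_{k,m}\restriction\lambda$.

For $k<\delta$ put $Z_{k,\delta}=J^*_{k,\delta}(Z_\delta)\in V[G_k]$. For $k\le l<\eta$, $l\le m\le\eta$ and $l<\delta$, we have
$$P_{k,m}=P_{k,l}\circ J_{k,l}(P_{l,m}),\qquad Z_{k,\delta}=J_{k,l}(Z_{l,\delta}).\tag{4}$$

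The first identity follows by induction on $m$. Apply $J_{k,l}$ to the recursion defining $P_{l,m}$, and use $J_{k,l}(J_{l,m}(q_m))=J_{k,m}(q_m)$ and $J_{k,l}(J^l_{n,m})=J^k_{n,m}$.

For the second, let $\mathcal Z=\{z\in V:z\subseteq Z_\delta,\ |z|^V\le\bar\kappa_\delta\}$. In $V[G_l]$ this family is closed under unions of $\bar\kappa_l$ members. So every member of $J_{k,l}(\mathcal Z)$ is included in $J_{k,l}(z)$ for some $z\in\mathcal Z$. Hence
$$J_{k,l}(Z_{l,\delta})=\bigcup_{z\in\mathcal Z}J^k_{l,\delta}(J_{k,l}(z))=Z_{k,\delta}.$$

Now define the relations
$$O_i=\big(c_i,\ h_i,\ r_i,\ \langle P_{i,m}:i\le m\le\eta\rangle,\ \langle Z_{i,\delta}:\delta>i\rangle\big)\in V[G_i],$$
$$A_k=\langle J_{k,i}(O_i):k\le i<\eta\rangle\in V[G_k].$$
By (1), $A_k\restriction[l,\eta)=J_{k,l}(A_l)$ for $k\le l<\eta$.

**Lemma 5.4.** *$A_k\in W_{k,F}$ for every $F\subseteq[k,\eta)$.*

*Proof.* Use induction on $|F|$; the case $F=\emptyset$ is clear. Let $i=\min F$ and $W=W_{k,F}$. By the induction hypothesis, $e_i(A_{i+1})\in W$. Also $W$ contains $G_k$, $\hat g_i$ and $\langle r_l:l\le i\rangle$.

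The first entry of $e_i(A_{i+1})$ is $e_i(O_{i+1})$. By (4), for $m,\delta>i$ we have $P_{i,m}=q_i\circ e_i(P_{i+1,m})$ and $Z_{i,\delta}=e_i(Z_{i+1,\delta})$. So $O_i\in W$, and hence $A_i\in W$.

By Lemma 4.2(b), for $k\le l\le m\le n\le i$, the operations $J^*_{l,m}$ and the restrictions of the maps $J^l_{m,n}$ to the ordinals are uniformly definable in $W$. So $W$ computes from $G_k$ the sequences of all $q_l$ for $k\le l<i$, all $P_{l,m}$ for $k\le l\le m\le i$, and all $Z_{l,\delta}$ for $k\le l<\delta\le i$.

For $k\le l<i$, it computes the remaining $P_{l,m}$ and $Z_{l,\delta}$ from $O_i$, using (4) and (2). Thus $\langle O_l:k\le l<i\rangle\in W$. By (2) again, $W$ contains both $A_k\restriction[k,i)$ and $A_k\restriction[i,\eta)=J_{k,i}(A_i)$. ∎

Fix $B\subseteq\lambda$ in $V$ coding $H(\lambda)$, and define
$$N=L[A_0,J_\eta(B)].$$
This is a model of ZFC containing $A_0$ and $J_\eta(H(\lambda))$. It has the same subsets of $\eta$ as $V$. Write $W_F=W_{0,F}$. By Lemmas 4.2(c) and 5.4,
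$$N\subseteq W_F\quad\text{for every finite }F\subseteq\eta.\tag{5}$$
So, for $F\subseteq\delta$, the preimage under $\sigma_{F,\delta}$ of any relation in $N$ belongs to $W_F$.

## 6. Cardinal arithmetic in $N$

Put $\mu_i=J_\eta(\bar\kappa_i)=J_i(\bar\kappa_i)$ for $i\le\eta$. This is a continuous increasing sequence in $N$, with $\mu_0=\eta$.

**Lemma 6.1.** *In $N$, each $\mu_\delta$ is a singular strong limit cardinal of cofinality $\mathrm{cf}(\delta)$, and $\mu_\eta=\eta^{+\eta}$. If $\gamma$ is finite, the $\mu_\delta$ are all the limit cardinals in $(\eta,\mu_\eta]$.*

*Proof.* Let $j<\eta$. The ordinal $\mu_j=J_j(\bar\kappa_j)$ can be computed inside $M^j$. Counting seeds and functions there shows that $\mu_j<\rho_j<e_j(\kappa_j)$.

The model $W_{\{j\}}$ arises from $M^j$ in two steps. The first adds no subsets of $e_j(\kappa_j)$. The second is forcing with $\mathbb R_j\times\mathbb Q_0$, which is $e_j(\kappa_j)$-c.c. and of size $e_j(\kappa_j)$. So in $W_{\{j\}}$ we have $2^{|\mu_j|}\le e_j(\kappa_j)$, and $e_j(\kappa_j^+)$ is a cardinal. By (5),
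$$(2^{|\mu_j|})^N<e_j(\kappa_j^+)\le J_\eta(\kappa_j^+)<\mu_{j+2}.$$
Hence $\mu_\delta$ is a strong limit cardinal in $N$. Its cofinality is $\mathrm{cf}(\delta)\le\eta$.

For $i<\eta$ let
$$Y_i=\{\bar\kappa_i,\bar\kappa_i^+,\tau_i,\rho_i,e_i(\kappa_i)\}\cup\{b_{i,\xi},\,b_{i,\xi}^+,\,\chi_\xi^+:\xi\in I_i\cup\{\alpha\}\}.$$
Then $|Y_i|<\eta$, and $Y_i$ is finite if $\gamma$ is. Every $M^i$-cardinal in $[\bar\kappa_i,e_i(\kappa_i)]\setminus Y_i$ lies in one of the intervals $(\tau_i,\nu]$, $(b_{i,\xi}^+,\chi_\xi]$ or $(\rho_i,e_i(\kappa_i))$. So it is not a cardinal in $L[c_i,h_i,r_i]$.

Apply $J_i$ to this statement. An $N$-cardinal in $[\mu_i,\mu_{i+1}]$ is a cardinal of $M_\eta$. It is then a cardinal of $M_{i+1}=J_i(M^i)$, because $J^0_{i+1,\eta}$ fixes it. Since $J_i(c_i,h_i,r_i)\in N$, it must belong to $J_i(Y_i)=J_i''Y_i$.

So each interval $[\mu_i,\mu_{i+1}]$ contains fewer than $\eta$ cardinals of $N$, and finitely many if $\gamma$ is finite. As $\eta$ is regular, the remaining assertions follow. ∎

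From now on fix $\delta$, and write $\sigma_F=\sigma_{F,\delta}$ for $F\subseteq\delta$.

**Lemma 6.2.** *Let $\theta>\bar\kappa_\delta$ be regular in $V$. Suppose $\mathrm{cf}^{V[G_l]}(\theta)>\chi$ for all sufficiently large $l<\delta$. Then $\mathrm{cf}^N(J_\delta(\theta))>J_\delta(\chi)$.*

*Proof.* Let $f:J_\delta(\chi)\to J_\delta(\theta)$ be in $N$. Consider $F\subseteq\delta$ with $j=\max F$ sufficiently large. The preimage $f_F$ of $f$ under $\sigma_F$ is a partial function from $J_F(\chi)$ to $J_F(\theta)$, and it lies in $W_F$.

In $V[G_{j+1}]$ the cofinality of $\theta$ is at least $\tau_{j+1}$ and greater than $\chi$. By Lemma 5.3 and F2, $\mathrm{cf}^{W_F}(J_F(\theta))>J_F(\chi)$. Since $J_F$ is continuous at $\theta$, the range of $f_F$ is included in $J_F(\xi_F)$ for some $\xi_F<\theta$.

There are at most $\eta$ sets $F$, and $\mathrm{cf}^{V[G]}(\theta)>\eta$. So $\xi=\sup_F\xi_F<\theta$. Each pair in $f$ lies in the range of one of these $\sigma_F$. Hence the range of $f$ is included in $J_\delta(\xi)$. ∎

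**Proposition 6.3.** *In $N$ we have $\mu_\delta^+=J_\delta(\nu_\delta)$ and $2^{\mu_\delta}>\mu_\delta^+$. Moreover, $2^{\mu_\eta}\ge\mu_\eta^{+\gamma}$.*

*Proof.* Apply Lemma 6.2 with $\theta=\nu_\delta$ and $\chi=\kappa_i$, for each $i<\delta$. This gives $\mathrm{cf}^N(J_\delta(\nu_\delta))\ge\mu_\delta$. The inequality is strict because $\mu_\delta$ is singular. Also $J_\delta(\nu_\delta)=J_\eta(\nu_\delta)$ is the successor of $\mu_\delta$ in $J_\eta(H(\lambda))\subseteq N$. So it is the successor of $\mu_\delta$ in $N$.

For $x<J_\delta(\lambda)$ define $t_x:\delta\to\mu_\delta$ by
$$t_x(i)=J_i(P_{i,\delta})(x)<J_i(\lambda)<\mu_{i+1}.$$
The map $x\mapsto t_x$ is computed from $A_0$, so it lies in $N$. It is injective: any two ordinals below $J_\delta(\lambda)$ lie in the range of some $J^0_{i,\delta}$, and $J_i(P_{i,\delta})$ is a left inverse of that map on $J_i(\lambda)$. So $2^{\mu_\delta}\ge|J_\delta(\lambda)|$ in $N$.

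Let $\xi\in\bigcup_{l<\delta}I_l$. By Proposition 3.3(b) and Lemma 6.2, the $N$-cardinal $\mathrm{cf}^N(J_\delta(\chi_\xi^+))$ lies in $(J_\delta(\chi_\xi),J_\delta(\chi_\xi^+)]$. These intervals are pairwise disjoint, and they lie between $J_\delta(\nu_\delta)$ and $J_\delta(\lambda)$. There is at least one of them, since $0\in I_0$. For $\delta=\eta$ they have order type $\gamma+1$. ∎

## 7. Reflection in $N$

Let $S\in N$ be a stationary subset of $J_\delta(\nu_\delta)$ in $N$. For $F\subseteq j<\delta$, write $F^+=F\cup\{j\}$. Let $T(S,F,j)$ be the set of limit ordinals $y<J_{F^+}(\nu_\delta)$ such that

* $\sigma_{F^+}(y)\in S$;
* $\sigma_{F^+}$ is continuous at $y$;
* $\mathrm{cf}^{M_{F^+}}(y)\le J_F(\lambda)$.

This set belongs to $W_{F^+}$. By Lemma 5.3 and F2, the ordinal $J_{F^+}(\nu_\delta)$ has cofinality $J_{F^+}(\tau_{j+1})$ in each of the models
$$J_{F^+}(V[G_{j+1}])\subseteq J_F(K_j)\subseteq W_{F^+}.$$
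Call $j$ *good for* $S$ if $T(S,F,j)$ is stationary in $W_{F^+}$ for some $F\subseteq j$. Otherwise call $j$ *bad*.

**Lemma 7.1.** *All sufficiently large $j<\delta$ are good for $S$.*

*Proof.* Suppose unboundedly many $j<\delta$ are bad.

Let $j$ be bad and $F\subseteq j$. By Lemma 5.3 and F2, $T(S,F,j)$ is disjoint from a club lying in $J_{F^+}(V[G_{j+1}])$. The embedding $J_{F^+}$ has width ${\le}\kappa_j<\tau_{j+1}$. So that club includes $J_{F^+}(C)$ for some club $C\subseteq\nu_\delta$ in $V[G_{j+1}]$. Intersect these clubs $C$ over all $F\subseteq j$. Since $V[G]$ has no new $\eta$-sequences of ordinals, we obtain a club $C_{j+1}\in V[G_{j+1}]$ such that
$$J_{F^+}(C_{j+1})\cap T(S,F,j)=\emptyset\quad\text{for all }F\subseteq j.\tag{6}$$
For all other $l<\delta$ put $C_l=\nu_\delta$.

Take $\beta$ as in Proposition 3.3(d), and let
$$D=\bigcup_{\xi<\nu_\delta}J_\delta(D_\beta\cap\xi).$$
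This is a club in $J_\delta(\nu_\delta)$, because $J_\delta$ is continuous at $\nu_\delta$. It is the section of $Z_{0,\delta}$ at $J_\delta(\beta)$, so it lies in $N$. Choose a limit ordinal $x\in S\cap D$, say $x\in J_\delta(D_\beta\cap\xi)$.

Choose $F\subseteq\delta$ and $y$ with $x=\sigma_F(y)$. If $\mathrm{cf}^{M_\delta}(x)=J_\delta(\kappa_m)$ for some $m<\delta$, arrange also that $m\in F$. By elementarity, $y\in J_F(D_\beta\cap\xi)$.

Fix $k<\delta$ with $F\subseteq k$. The sequence $\langle C_l:k\le l<\delta\rangle$ lies in $V[G_k]$, and each element of $D_\beta\cap\xi$ belongs to a tail of it. Applying $J_F$ to this statement, we get $y\in J_F(C_l)$ for all large $l<\delta$. Also $\mathrm{cf}^{M_F}(y)<J_F(\bar\kappa_\delta)=\sup_{l<\delta}J_F(\kappa_l)$, since $\bar\kappa_\delta$ is singular. So there is a bad $j\ge k$ with
$$y\in J_F(C_{j+1})\quad\text{and}\quad\mathrm{cf}^{M_F}(y)<J_F(\kappa_j).$$

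Let $y'=\sigma_{F,F^+}(y)=J_F(e_j)(y)$. Then $y'\in J_F(e_j(C_{j+1}))=J_{F^+}(C_{j+1})$, and $\sigma_{F^+}(y')=x\in S$. The critical point of $J_F(e_j)$ is $J_F(\kappa_j)$, so $\mathrm{cf}^{M_{F^+}}(y')=\mathrm{cf}^{M_F}(y)<J_F(\lambda)$. By Lemma 4.2(c) and the choice of $F$, the map $\sigma_{F^+}$ is continuous at $y'$. Hence $y'\in T(S,F,j)$, contradicting (6). ∎

**Proposition 7.2.** *$N$ satisfies $\mathrm{Refl}({<}\mathrm{cf}(\delta),\mu_\delta^+)$.*

*Proof.* In $N$, let $\mathcal S$ be a nonempty family of fewer than $\mathrm{cf}(\delta)$ stationary subsets of $\mu_\delta^+=J_\delta(\nu_\delta)$. The cofinality of $\delta$ is the same in $N$ and in $V[G]$. So by Lemma 7.1, some $j<\delta$ is good for all $S\in\mathcal S$. For each $S$ choose a witness $F_S\subseteq j$.

Fix $S$ and write $F=F_S$. By Lemma 5.3 and F2, $T(S,F,j)$ includes a stationary set $T_S\in J_F(K_j)$. The lift of $J_F$ to $V[G_j]$ has width ${\le}\bar\kappa_j$. So $T_S\in J_F(\mathcal T_S)$ for some family $\mathcal T_S\in V[G_j]$ of size ${\le}\bar\kappa_j$. We may assume that each member of $\mathcal T_S$ lies in $K_j$ and is, in $K_j$, a stationary subset of $e_j(\nu_\delta)\cap\mathrm{cof}({<}\rho_j)$.

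Since $M^j\subseteq K_j$, Proposition 3.3(a) shows that $K_j$ is closed under $\bar\kappa_j$-sequences in $V[G_j]$, and under $\eta$-sequences in $V[G]$. Hence $\bigcup_{S\in\mathcal S}\mathcal T_S$ belongs to $K_j$ and has size ${\le}\bar\kappa_j$ there. By Lemma 5.2, its members reflect in $K_j$ at a common point $\varepsilon<e_j(\nu_\delta)$ of cofinality $\rho_j$. Put
$$\varepsilon^*=\sigma_{\{j\}}(\varepsilon)<J_\delta(\nu_\delta).$$
We show that every $S\in\mathcal S$ reflects at $\varepsilon^*$.

First, $\mathrm{cf}^{M^j}(\varepsilon)\ne e_j(\kappa_m)$ for all $m\ne j$. For $m<j$ this holds because $e_j(\kappa_m)=\kappa_m<\rho_j$. For $m>j$ it holds because $\mathrm{cf}^{K_j}(e_j(\kappa_m))\ge e_j(\tau_{j+1})>\rho_j$.

Now fix $S$ and $F=F_S$ again. By Lemma 4.2(c) and (d), the map $\sigma_{F^+}$ is continuous at $J_F(\varepsilon)$ and sends it to $\varepsilon^*$. By elementarity, in $J_F(K_j)$ the ordinal $J_F(\varepsilon)$ has cofinality $J_F(\rho_j)>J_F(\lambda)$, and $T_S\cap J_F(\varepsilon)$ is stationary in it. By Lemma 5.3 and F2, both statements remain true in $W_{F^+}$. In particular, $\varepsilon^*$ has uncountable cofinality in $W_{F^+}$, and hence in $N$.

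Let $C\in N$ be a club in $\varepsilon^*$. By (5), the set of limit ordinals $y<J_F(\varepsilon)$ such that $C$ is unbounded in $\sup\sigma_{F^+}''y$ belongs to $W_{F^+}$, and it is a club in $J_F(\varepsilon)$. Take $y\in T_S$ in this club. Since $\sigma_{F^+}$ is continuous at $y$, we get $\sigma_{F^+}(y)\in C\cap S$. So $S\cap\varepsilon^*$ is stationary in $N$. ∎

**Proof of the Theorem.** Let $\mu=\mu_\eta$. By Lemma 6.1 and Propositions 6.3 and 7.2, the model $N$ satisfies all the conclusions, with $2^\mu\ge\mu^{+\gamma}$ in place of equality. The club in (3) of the Theorem is $\{\mu_\delta:\delta<\eta\}$.

Force over $V[G]$ with $\mathrm{Col}(\mu^{+\gamma},2^\mu)^N$, and adjoin the generic filter to $N$. In $N$ this forcing is $\mu^{+\gamma}$-closed, and $\gamma\ge2$. So it adds no subset of $\mu^+$ to $N$, and it preserves the cardinals up to $\mu^{+\gamma}$. It makes $2^\mu=\mu^{+\gamma}$ and preserves all the other conclusions. ∎

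## References

[BHU] O. Ben-Neria, Y. Hayut, S. Unger, *Stationary reflection and the failure of the SCH*, J. Symb. Log. 89 (2024); arXiv:1908.11145.

[BS] T. Benhamou, D. Sinapova, *Stationary reflection and the failure of SCH at $\aleph_{\omega_1}$*, arXiv:2411.09048.

[CFM] J. Cummings, M. Foreman, M. Magidor, *Squares, scales and stationary reflection*, J. Math. Log. 1 (2001).

[Cu] J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.

[Gi1] M. Gitik, *Blowing up the power of a singular cardinal of uncountable cofinality*, J. Symb. Log. 84 (2019).

[Gi2] M. Gitik, *Reflection and not SCH with overlapping extenders*, Arch. Math. Logic 61 (2022).

[HU] Y. Hayut, S. Unger, *Stationary reflection*, J. Symb. Log. 85 (2020); arXiv:1804.11329.

[Ji] S. Jirattikansakul, *Blowing up the power of a singular cardinal of uncountable cofinality with collapses*, arXiv:2011.00409.

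[La] R. Laver, *Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing*, Israel J. Math. 29 (1978).

[Or] I. Oren, *Stationary reflection using ancestrally forced conditions*, arXiv:2607.28350.

[PRS1] A. Poveda, A. Rinot, D. Sinapova, *Sigma-Prikry forcing I: The axioms*, arXiv:1912.03335.

[PRS3] A. Poveda, A. Rinot, D. Sinapova, *Sigma-Prikry forcing III: Down to $\aleph_\omega$*, arXiv:2209.10501.

[Sha] A. Sharon, *Weak squares, scales, stationary reflection and the failure of SCH*, Ph.D. thesis, Tel Aviv University, 2005.

[Sh1] S. Shelah, *On successors of singular cardinals*, in Logic Colloquium '78, North-Holland, 1979.

[Sh2] S. Shelah, *The singular cardinals problem: independence results*, in Surveys in Set Theory, London Math. Soc. Lecture Note Ser. 87, 1983, 116–134.

[Sh3] S. Shelah, *Reflecting stationary sets and successors of singular cardinals*, Arch. Math. Logic 31 (1991).
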